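\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate}
\usepackage{microtype}
\usepackage{hyperref}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\fb{\mathfrak{b}}
\def\fg{\mathfrak{g}}
\def\ft{\mathfrak{t}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\IG}{IG}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Richardson degenerations of Hessenberg varieties in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lian degenerates the permutohedral variety of type $A$ into Richardson varieties. Knutson--Sanchez--Sherman-Bennett extend this to Lusztig varieties, and hence to all regular semisimple Hessenberg varieties of type $A$. We determine, in every Lie type, which regular semisimple Hessenberg varieties degenerate torus-equivariantly to a union of Richardson varieties. They are those whose Hessenberg space is the tangent space of a smooth Schubert variety, or equivalently avoids ten root system patterns. In every other case, not even the equivariant class is a sum of Richardson classes. The main input is a rigidity theorem for Borel-stable cones in $\fg/\fb$.
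\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group of adjoint type, with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$, Weyl group $W$, positive roots $\Phi^+$ and simple roots $\Delta$. The flag variety $X=G/B$ contains the Schubert varieties $X_v=\overline{BvB/B}$ and $X^u=\overline{B^-uB/B}$, and the Richardson varieties $R_{u,v}=X^u\cap X_v$. For $v\in W$, consider the reduced union
\begin{equation*}
Z_v=\bigcup_{u:\ \ell(uv)=\ell(u)+\ell(v)}R_{u,uv}.
\end{equation*}
Our starting point is the following theorem of Lian.

\begin{thm}\cite{lian}\label{lian_thm}
Let $G=PGL_n$ and $c=s_{n-1}\cdots s_1$. The closure of a generic $T$-orbit in $X$ degenerates $T$-equivariantly, inside $X$, to the union of the components of $Z_c$, each with multiplicity $1$.
\end{thm}

This explains both a formula of Anderson--Tymoczko \cite{at} and a decomposition of the permutohedron due to Harada--Horiguchi--Masuda--Park \cite{hhmp}. Lian asks for similar degenerations in two directions: other Hessenberg varieties, and other Lie types. The purpose of this paper is to settle the problem in which both vary at once.

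The tangent space $V=\fg/\fb$ of $X$ at the base point $e$ has a basis of vectors $f_\alpha$ of weight $-\alpha$, for $\alpha\in\Phi^+$. Its $B$-stable subspaces are the spans $V_M=\langle f_\alpha:\alpha\in M\rangle$, where $M\subset\Phi^+$ is an \emph{ideal}, that is, a downward closed subset of the root poset. Fix any regular element $s\in\ft$. The \emph{regular semisimple Hessenberg variety} of $M$ is
\begin{equation*}
\Hess(M)=\{gB\in X:\ \Ad(g^{-1})s \bmod\fb\in V_M\}.
\end{equation*}
For example, $\Hess(\Delta)$ is the permutohedral variety.

Knutson--Sanchez--Sherman-Bennett \cite{kss} prove that, for every $v\in W$ and general $t\in T$, the \emph{Lusztig variety} $\{gB:g^{-1}t^{-1}g\in\overline{BvB}\}$ degenerates to $Z_v$. This covers every $M$ in type $A$ and the torus orbit closures in every type, so it answers each of Lian's questions separately. Outside of type $A$, however, Hessenberg varieties are in general not Lusztig varieties. Our main result is the following.

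\begin{thm}\label{main}
For any $G$ and any ideal $M\subset\Phi^+$, the following are equivalent.
\begin{enumerate}
\item $\Hess(M)$ has a $T$-equivariant embedded degeneration to a reduced union of Richardson varieties.
\item The class $[\Hess(M)]\in H_T^*(X)$ is a sum of classes of Richardson varieties, with repetitions allowed.
\item $V_M$ is the tangent space at $e$ of a smooth Schubert variety $X_v$.
\item $M$ avoids the ten patterns of Definition \ref{patterns}, two each of type $G_2$, $B_3$, $C_3$, $D_4$ and $E_7$.
\end{enumerate}
If these hold, then $\Hess(M)$ degenerates to $Z_v$ for every $v$ as in (3). Furthermore, in any sum as in (2), exactly one of the Richardson varieties contains $e$, and it is a Schubert variety as in (3).
\end{thm}

Condition (2) shows that nothing is gained by allowing multiplicities, embedded components, or chains of degenerations. By (4), all regular semisimple Hessenberg varieties of $G$ satisfy (1) if and only if every simple factor of $G$ has type $A$ or $B_2$. We prove two complements.
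\begin{itemize}
\item (Theorem \ref{real_formula}) The class $[\Hess(M)]$ is a non-negative \emph{real} combination of Richardson classes if and only if $V_M$ is the support of the tangent cone of a Schubert variety. In that case there is an explicit formula of Anderson--Tymoczko type.
\item (Proposition \ref{nonequivariant}) In types $G_2$ and $C_n$ with $n\ge3$, some $\Hess(M)$ has no embedded degeneration to a reduced union of Richardson varieties, equivariant or not.
\end{itemize}

The main contribution is the implication (2)$\Rightarrow$(3). It rests on Theorem \ref{rigidity}, which says that $V_M$ is determined by its equivariant class among all positive combinations of $B$-stable cones in $V$. For the tangent cone of a single Schubert variety, this is close to Kumar's smoothness criterion \cite{kumar}. The difficulty is that the classes of tangent cones are linearly dependent, so that a product of roots might be a sum of several of them.

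The other implications are closer to existing work. Brosnan--Hong--Lee \cite{bhl} show that if $X_v$ is smooth with tangent space $V_M$, then the Lusztig varieties of $v$ specialize to $\Hess(M)$. The implication (3)$\Rightarrow$(1) joins their degeneration and that of \cite{kss} in one pencil, and we give a direct proof. Ideals satisfying (3) are called \emph{realizable} in the recent preprint \cite{tangent}, which is devoted to the problem of classifying them. We prove (3)$\Leftrightarrow$(4), using the work of Richmond--Slofstra \cite{rs}, so that the answer is explicit in all types; we claim no priority for the classification of realizable ideals.

We do not classify the ideals for which a non-equivariant degeneration exists, nor those for which one exists if each component may use its own pair of opposite Borel subgroups.

Preliminaries are collected in \S\ref{sec:prelim}. The degeneration is constructed in \S\ref{sec:degen}. We prove the rigidity theorem in \S\ref{sec:cones} and deduce (2)$\Rightarrow$(3) in \S\ref{sec:at}. The patterns are treated in \S\ref{sec:patterns}, and non-equivariant degenerations in \S\ref{sec:noneq}.

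\section{Preliminaries}\label{sec:prelim}

\subsection{Schubert and Richardson varieties}

For $J\subset\Delta$, let $\Phi_J$ and $P_J\supset B$ be the corresponding root system and parabolic subgroup. Let $\partial X^u$ be the complement of the open cell in $X^u$. We use the following standard facts; see \cite{brion,bk}.

\begin{enumerate}[(F1)]
\item For $u\le v$, the variety $R_{u,v}$ is irreducible of dimension $\ell(v)-\ell(u)$. The intersection of two reduced unions of Richardson varieties is reduced. If $Y$ is such a union and $L$ is ample on $X$, then $H^i(Y,L)=0$ for $i>0$ and $H^0(X,L)\to H^0(Y,L)$ is surjective.
\item The diagonal has class $\sum_u[X_u\times X^u]$ in $H^*_T(X\times X)$, and class
\begin{equation*}
\sum_{u\in W}[\cO_{X_u}]\boxtimes\left([\cO_{X^u}]-[\cO_{\partial X^u}]\right)
\end{equation*}
in $K(X\times X)$. For $D=X^u$ or $\partial X^u$, we have $[\cO_D][\cO_{X_w}]=[\cO_{D\cap X_w}]$.
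\item The \emph{Demazure product} $u*v$ is defined by $\overline{BuB}\cdot X_v=X_{u*v}$. The multiplication map $\mu:\overline{BuB}\times^BX_v\to X_{u*v}$ satisfies $R\mu_*\cO=\cO$. If $\ell(uv)=\ell(u)+\ell(v)$, then $u*v=uv$ and $\mu$ is birational. Otherwise, $\ell(u*v)<\ell(u)+\ell(v)$.
\end{enumerate}

We write
\begin{equation*}
\Omega_v=\{(gB,g'B):g^{-1}g'\in\overline{BvB}\}\subset X\times X.
\end{equation*}
The first projection $p_1$ makes $\Omega_v$ a fiber bundle over $X$ with fiber $X_v$. Its part over $X_u$ is $\overline{BuB}\times^BX_v$, on which the second projection $p_2$ restricts to $\mu$.

\subsection{Hessenberg varieties and degenerations}

Let $\cH=G\times^BV_M\subset TX$. The vector field of $s$ induces a section of $TX/\cH$ with zero scheme $\Hess(M)$, which is smooth of pure dimension $|M|$ by \cite{dps}.

As in \cite{kss}, an \emph{embedded degeneration} of $Y\subset X$ to $Y'\subset X$ is a flat family of closed subschemes of $X$ having $Y$ and $Y'$ as fibers. We allow any smooth connected curve as the base. The family is \emph{$T$-equivariant} if it is stable under $T$, acting trivially on the base. In this case $[Y]=[Y']$ in $H^*_T(X)$, which gives (1)$\Rightarrow$(2) in Theorem \ref{main}.

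\subsection{Localization}

We identify $H_T^*(\mathrm{pt})$ with polynomial functions on $\ft$, choosing signs so that the coordinate hyperplane of $V$ which omits $f_\alpha$ has class $\alpha$. Then
\begin{equation}\label{hess_at_e}
[\Hess(M)]|_e=[V_M]=\prod_{\alpha\in\Phi^+\setminus M}\alpha.
\end{equation}

Let $C_v\subset V$ be the tangent cone of $X_v$ at $e$. It is a $B$-stable subscheme of pure dimension $\ell(v)$, and $[X_v]|_e=[C_v]$. Its degree $m_v$ is the multiplicity of $X_v$ at $e$. If $m_v=1$, then $X_v$ is smooth at $e$ by \cite[Theorem 40.6]{nagata}, and hence everywhere, because the singular locus is closed and $B$-stable. Finally, $C_v=C_{v^{-1}}$. Indeed, the preimage of $C_v$ in $\fg$ is the tangent cone of $\overline{BvB}$ at the identity, and inversion acts on $\fg$ by $-1$.

\section{The degeneration}\label{sec:degen}

\begin{thm}\label{pencil}
Suppose that $X_v$ is smooth with $T_eX_v=V_M$. Then there is a $T$-equivariant flat family $\cY\subset X\times\bP^1$ with $\cY_0=\Hess(M)$ and $\cY_\infty=Z_v$.
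\end{thm}

\begin{proof}
Define $t(z)\in T$ by
\begin{equation*}
\alpha(t(z))=1+z\,\alpha(s)\qquad(\alpha\in\Delta),
\end{equation*}
for $z$ in the open set $U\subset\bC$ where these numbers are non-zero. Then $t(0)=1$ and $t'(0)=s$, while $\alpha(t(z))\to\infty$ as $z\to\infty$ for every $\alpha\in\Phi^+$. Let $\varphi:X\times U\to X\times X$ send $(x,z)$ to $(t(z)x,x)$.

\emph{The fiber over $0$.} The variety $\Omega_v$ is smooth of codimension $k=\dim X-\ell(v)$ and contains the diagonal. The ideal of $\varphi^{-1}(\Omega_v)$ is therefore $z$ times an ideal which is locally generated by $k$ elements. Let $\cY\subset X\times U$ be the $T$-stable subscheme defined by the latter ideal.

The tangent space of $\Omega_v$ at $(x,x)$ contains the diagonal and $0\oplus\cH_x$, so it equals $\{(a,b):a-b\in\cH_x\}$. Differentiating in $z$, we find that $\cY_0$ is the zero scheme of $s$ in $TX/\cH$, that is, $\Hess(M)$. This is smooth of codimension $k$. After shrinking $U$ around $0$, the family $\cY$ is thus smooth over $U$ of relative dimension $\ell(v)$. Its closure in $X\times\bP^1$, again denoted $\cY$, is flat, and $\cY_\infty$ has pure dimension $\ell(v)$.

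\emph{A subscheme of the fiber over $\infty$.} Let $\Gamma\subset X\times X\times\bP^1$ be the closure of the set of triples $(t(z)x,x,z)$. Given $u\in W$, take $a$ and $b$ in the unipotent radicals of $B$ and $B^-$, and write $t=t(z)$. As $z\to\infty$, the point $x=(t^{-1}at)buB$ tends to $buB$, while $tx=a(tbt^{-1})uB$ tends to $auB$. Thus $\Gamma_\infty$ contains every $X_u\times X^u$. Since it is pure-dimensional and homologous to the diagonal, it has no other components by (F2).

The variety $X_u\times X^u$ is stable under $B\times B^-$, the variety $\Omega_v$ is stable under the diagonal $G$, and the product of these subgroups is open in $G\times G$. By Kleiman transversality, $\Gamma_\infty\cap\Omega_v$ has dimension at most $\ell(v)$. Every component of $\Gamma\cap(\Omega_v\times\bP^1)$ has dimension at least $\ell(v)+1$, so none lies over $\infty$. Hence $\cY_\infty$ contains $p_2(\Gamma_\infty\cap\Omega_v)$, which is the reduced union
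\begin{equation*}
Y=\bigcup_{u\in W}R_{u,u*v}.
\end{equation*}

\emph{Comparison of classes.} For $z\in U\setminus\{0\}$, the fiber $\cY_z$ is the preimage of $\Omega_v$ under a translate of the diagonal embedding, and has the expected codimension. Translations act trivially on $K(X\times X)$. So $[\cO_{\cY_z}]$ is obtained by multiplying $[\cO_{\Omega_v}]$ by the class of the diagonal and applying $p_{2*}$. By (F2) and (F3),
\begin{equation}\label{k_class}
[\cO_{\cY_z}]=\sum_u\left([\cO_{X^u}]-[\cO_{\partial X^u}]\right)[\cO_{X_{u*v}}]
=\sum_u\left([\cO_{R_{u,u*v}}]-[\cO_{\partial X^u\cap X_{u*v}}]\right).
\end{equation}

Now list $W$ as $u_1,u_2,\ldots$ by weakly increasing length, and put $Y_i=Y\cap\bigcup_{j\ge i}X^{u_j}$. Let $u=u_i$. The open cell of $X^u$ meets $X^{u'}$ only if $u'\le u$, and then $X_{u'*v}\subset X_{u*v}$. Therefore
\begin{equation*}
Y_i=R_{u,u*v}\cup Y_{i+1},\qquad R_{u,u*v}\cap Y_{i+1}=\partial X^u\cap X_{u*v},
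\end{equation*}
and these are equalities of schemes by (F1). It follows that $[\cO_Y]$ is also given by \eqref{k_class}. The subschemes $Y\subset\cY_\infty$ have the same Hilbert polynomial, so they are equal. In particular $Y$ has pure dimension $\ell(v)$, and $Y=Z_v$ by (F3).
\end{proof}

\begin{ex}
Let $M=\Delta$ and let $v$ be a Coxeter element. The general fiber of $\cY$ is a permutohedral variety \cite{kss}. In type $A$, the choice $v=s_{n-1}\cdots s_1$ gives the components in Theorem \ref{lian_thm}.
\end{ex}

\section{Borel-stable cones}\label{sec:cones}

In this section, a \emph{cone} is an irreducible closed subvariety of $V$ which is stable under scaling.

\begin{thm}\label{rigidity}
Let $C_1,\ldots,C_k\subset V$ be $B$-stable cones and let $a_1,\ldots,a_k$ be positive real numbers. If $\sum_ia_i[C_i]$ is divisible by $[V_M]$, then every $C_i$ is contained in $V_M$.
\end{thm}

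\begin{ex}
Stability under $T$ alone is not enough. In type $A_2$, the hyperplane $V_\Delta$ has class $\alpha_1+\alpha_2$, and so does the union of the other two coordinate hyperplanes.
\end{ex}

We remove roots one at a time. For each root $\beta$ to be removed, we find a point of the hyperplane $\beta=0$ at which no cancellation between the cones is possible. When $\beta$ is the highest root, the slice in the following proof is familiar from Kostant's cascade. Let $\rho^\vee$ be the cocharacter with $\gamma(\rho^\vee)=\hgt(\gamma)$ for all roots $\gamma$.

\begin{lem}\label{positivity}
Let $N\subset\Phi^+$ be an ideal, let $\beta$ be a maximal element of $N$, and put
\begin{equation*}
\xi=2\rho^\vee-\hgt(\beta)\beta^\vee,
\end{equation*}
so that $\beta(\xi)=0$. Let $C\subset V_N$ be a $B$-stable cone, with class $[C]_N\in H_T^*(V_N)$. Then $[C]_N(\xi)=0$ if $C\subset V_{N\setminus\{\beta\}}$, and $[C]_N(\xi)>0$ otherwise.
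\end{lem}

\begin{proof}
If $C\subset V_{N\setminus\{\beta\}}$, then $\beta$ divides $[C]_N$. Assume from now on that some $x\in C$ has non-zero $f_\beta$-coordinate. We will use the following observation:
\begin{equation}\label{acute}
\text{if $\gamma\in N\setminus\{\beta\}$ and $\gamma(\beta^\vee)>0$, then $\beta-\gamma\in\Phi^+$.}
\end{equation}
Indeed, $\beta-\gamma$ is a root, and it is not negative because $\beta$ is maximal in $N$.

We first show that $f_\beta\in C$. There is a cocharacter $\eta$ with $\gamma(\eta)<\beta(\eta)$ for all $\gamma\in N\setminus\{\beta\}$. If $\beta$ is a non-simple root in a factor of type $G_2$, then it is the only root of greatest height in the part of $N$ in that factor, and we take $\eta$ to be the $\rho^\vee$ of that factor. In all other cases, $\gamma(\beta^\vee)\le2$ for $\gamma\in N$, with equality only if $\gamma\le\beta$, by \eqref{acute}. We then take $\eta=r\beta^\vee+\rho^\vee$ with $r\gg0$. As $\tau\to0$, the point $\tau^{\beta(\eta)}\eta(\tau)x\in C$ tends to a non-zero multiple of $f_\beta$, as required.

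Next, consider the affine subspace
\begin{equation*}
S=f_\beta+\langle f_\gamma:\gamma\in N,\ \gamma(\beta^\vee)\le0\rangle\subset V_N.
\end{equation*}
Each root $\gamma$ appearing here satisfies $\gamma(\xi)\ge2\hgt(\gamma)>0$. Hence $\bC^*$, acting through $\xi$, fixes $f_\beta$, preserves $S$, and contracts $S$ to $f_\beta$. In particular, every component of the non-empty intersection $C\cap S$ passes through $f_\beta$.

The space $\fb\cdot f_\beta$ contains $f_\beta$. By \eqref{acute}, it also contains $f_\gamma\in\fg_{\beta-\gamma}\cdot f_\beta$ for every other $\gamma\in N$ with $\gamma(\beta^\vee)>0$. The action map $B\times S\to V_N$ is therefore smooth at $(1,f_\beta)$. The preimage of $C$ under this map is $B\times(C\cap S)$. So $C$ meets $S$ properly at $f_\beta$, and hence everywhere.

Thus the $\bC^*$-equivariant class of $C$, which is given by the number $[C]_N(\xi)$, restricts to the class of a non-zero effective $\bC^*$-stable cycle on $S$. A Gr\"obner degeneration takes this cycle to a non-empty sum of coordinate subspaces of $S$. The class of each is a product of some of the positive numbers $\gamma(\xi)$, so $[C]_N(\xi)>0$.
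\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $N$ be the smallest ideal containing $M$ for which $V_N$ contains every $C_i$. Suppose that $N\neq M$, and choose $\beta$ maximal in $N\setminus M$. Because $M$ is an ideal, $\beta$ is maximal in $N$. We have
\begin{equation*}
\sum_ia_i[C_i]=\Big(\prod_{\alpha\in\Phi^+\setminus N}\alpha\Big)\sum_ia_i[C_i]_N.
\end{equation*}
The left side is divisible by $\beta$, and distinct positive roots are not proportional. Hence $\beta$ divides $\sum_ia_i[C_i]_N$, so this polynomial vanishes at $\xi$. By Lemma \ref{positivity}, every $C_i$ lies in $V_{N\setminus\{\beta\}}$. This contradicts the minimality of $N$.
\end{proof}

\section{The Anderson--Tymoczko formula}\label{sec:at}

\begin{thm}\label{real_formula}
Let $M\subset\Phi^+$ be an ideal.
\begin{enumerate}[(a)]
\item Suppose that $[\Hess(M)]=\sum_{u\le v} a_{u,v}[R_{u,v}]$ in $H_T^*(X;\mathbb{R})$, with all $a_{u,v}\ge0$. Then $C_v$ has support $V_M$ whenever $a_{e,v}>0$, and $\sum_va_{e,v}m_v=1$.
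\item Conversely, if $C_v$ has support $V_M$, then
\begin{equation*}
[\Hess(M)]=\frac1{m_v}\sum_{u:\ \ell(uv)=\ell(u)+\ell(v)}[R_{u,uv}].
\end{equation*}
\end{enumerate}
\end{thm}

\begin{proof}
(a) A non-zero effective cycle has non-zero class, so only Richardson varieties of dimension $|M|$ occur. The variety $R_{u,v}$ contains $e$ only if $u=e$, in which case it is $X_v$. Restricting to $e$ and using \eqref{hess_at_e} gives
\begin{equation*}
[V_M]=\sum_va_{e,v}[C_v].
\end{equation*}
The components of the $C_v$ which occur are $B$-stable cones of dimension $|M|$. By Theorem \ref{rigidity}, each is equal to $V_M$. Thus $[C_v]=m_v[V_M]$ whenever $a_{e,v}>0$, and (a) follows.

(b) We compute as in \cite{kim,kss}. Let $\kappa\in H_T^*(X)$ be the restriction of $[\Omega_v]$ to the diagonal. By (F2) and (F3),
\begin{equation*}
\kappa=\sum_{u\in W}[X^u]\cdot p_{2*}\left([\Omega_v]\cdot p_1^*[X_u]\right)=\sum_{u:\ \ell(uv)=\ell(u)+\ell(v)}[X^u][X_{uv}].
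\end{equation*}
Both $\kappa$ and $[\Hess(M)]$, the Euler class of $TX/\cH$, come from $H_G^*(X)$. Such classes are determined by their restrictions to $e$, and $\kappa|_e=[X_v]|_e=m_v[V_M]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that (1)$\Rightarrow$(2). If the $a_{u,v}$ in Theorem \ref{real_formula}(a) are integers, then there is exactly one $v$ with $a_{e,v}>0$, and $a_{e,v}=m_v=1$. So $X_v$ is smooth with tangent space $V_M$. This proves (2)$\Rightarrow$(3) and the last assertion. Theorem \ref{pencil} gives (3)$\Rightarrow$(1), with limit $Z_v$. The equivalence of (3) and (4) is proved in Propositions \ref{necessary} and \ref{sufficient} below.
\end{proof}

\begin{ex}\label{small_codim}
Let $G$ have type $G_2$, $B_3$ or $D_4$. Then $w_0=-1$, and the highest root $\theta$ is a fundamental weight $\omega_j$. The Schubert divisor $X_{w_0s_i}$ is cut out by a lowest weight Pl\"ucker coordinate, so
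\begin{equation*}
[C_{w_0s_i}]=\omega_i-w_0\omega_i=2\omega_i.
\end{equation*}

If $M$ omits one root, then $[V_M]=\omega_j$, so $M$ is not realizable. By Theorem \ref{rigidity}, $C_{w_0s_j}$ is twice $V_M$, and Theorem \ref{real_formula} gives
\begin{equation*}
[\Hess(M)]=\tfrac12[X_{w_0s_j}]+\tfrac12[X^{s_j}].
\end{equation*}

If $M$ omits two roots, then $[V_M]=\theta(\theta-\alpha_j)$. For $i\ne k$, the intersection $X_{w_0s_i}\cap X_{w_0s_k}$ is the union of $X_v$ and $X_{v^{-1}}$, where $v=w_0s_is_k$. Since $C_v=C_{v^{-1}}$, the class $[C_v]$ is a multiple of $\omega_i\omega_k$. But the positive root $\theta-\alpha_j$ pairs negatively with $\alpha_j^\vee$, so it is not a multiple of a fundamental weight. Thus no $C_v$ has support $V_M$. In this case $M$ is not realizable, and there is no formula even with non-negative real coefficients.
\end{ex}

\section{Forbidden patterns}\label{sec:patterns}

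By a \emph{subsystem} $\Psi$ we mean the intersection of the root system with a linear subspace, with positive roots $\Psi^+=\Psi\cap\Phi^+$. In types $D$ and $E$, we label a longest path of the Dynkin diagram by consecutive integers, with the branch node at $0$, and call the remaining node $d$. The path is $[-1,n-3]$ for $D_n$ and $[-2,n-4]$ for $E_n$. Elsewhere we use Bourbaki's numbering.

\begin{defn}\label{patterns}
An ideal $M$ \emph{contains a pattern} if one of the following holds for some subsystem $\Psi$.
\begin{enumerate}[(P1)]
\item $\Psi$ has type $G_2$, $B_3$ or $D_4$, and $\Psi^+\setminus M$ has one or two elements.
\item $\Psi$ has type $C_3$, with simple roots $\gamma_1,\gamma_2,\gamma_3$, and $M$ contains $\gamma_1+\gamma_2$ and $\gamma_2+\gamma_3$ but not $2\gamma_2+\gamma_3$.
\item $\Psi$ has type $E_7$, and $M\cap\Psi=\bigcup_K\Psi_K^+$, where $K$ runs over one of the two families
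\begin{gather*}
[-2,0],\ [-1,2],\ [1,3],\ \{d,0,1\};\\
[-2,-1],\ [-1,1],\ [0,2],\ [1,3],\ \{d,0\}.
\end{gather*}
\end{enumerate}
\end{defn}

\subsection{Smooth models}

A \emph{model} of $M$ is a smooth Schubert variety with tangent space $V_M$ at $e$. It is \emph{left $J$-stable} if it is stable under $P_J$, and \emph{right $J$-stable} if it is a preimage from $G/P_J$. Replacing $v$ by $v^{-1}$ preserves $M$ and exchanges the two notions. The next lemma is the fiber bundle construction underlying \cite{rs}.

\begin{lem}\label{glue}
Let $X_v$ be a left $(J\cap K)$-stable model of $M\subset\Phi_J^+$, and let $X_u$ be a right $(J\cap K)$-stable model of $M'\subset\Phi_K^+$. Then $X_{u*v}$ is a model of $M\cup M'$.
\end{lem}

\begin{proof}
Multiplication identifies $P_K\times^{P_{J\cap K}}P_J/B$ with the preimage in $X$ of $P_KP_J/P_J$. It takes the smooth subvariety $\overline{BuB}\times^{P_{J\cap K}}X_v$ to $X_{u*v}$. This variety contains $X_u$ and $X_v$, and has dimension $|M|+|M'|-|\Phi^+_{J\cap K}|=|M\cup M'|$.
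\end{proof}

When $X_u=P_K/B$, we call this operation \emph{adding $K$}. The result $P_KX_v$ is left $K$-stable. It also inherits from $X_v$ left stability at any node which is neither in nor adjacent to $K$. In particular, if every node occupies consecutive terms of a sequence $K_1,\ldots,K_r$, then these sets may be added in order, giving a model of $\bigcup_i\Phi_{K_i}^+$.

We need two further models, both preimages of linear spaces.
\begin{enumerate}[(L1)]
\item Suppose that the Dynkin diagram is a path $\beta_1,\ldots,\beta_r$ along which root lengths weakly increase, and let $J=\Delta\setminus\{\beta_1\}$. Then $\Phi_J^+\cup\{\beta_1+\cdots+\beta_j:1\le j\le r\}$ has a right $J$-stable model. Indeed, let $\omega$ be the fundamental weight of $\beta_1$. The weights $s_{\beta_j}\cdots s_{\beta_1}\omega=\omega-\beta_1-\cdots-\beta_j$, for $0\le j\le r$, are the only weights of the fundamental representation which are at least $\omega-\beta_1-\cdots-\beta_r$. Their weight vectors span a $B$-stable $\bP^r$. This contains, and hence equals, the Schubert variety of $s_{\beta_r}\cdots s_{\beta_1}$ in $G/P_J$.
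\item In type $C_n$, let $J=[2,n]$, so that $G/P_J=\bP^{2n-1}$ and $\Phi^+\setminus\Phi_J^+$ is a chain. The preimages of the $B$-stable linear subspaces are right $J$-stable models of all ideals containing $\Phi_J^+$. If the part of the chain in the ideal ends at $e_1+e_m$, then the subspace is the orthogonal complement of the first $m-1$ basis vectors. The model is then left stable at every node other than $m-1$.
\end{enumerate}

\subsection{Necessity}

\begin{prop}\label{necessary}
A realizable ideal contains no pattern.
\end{prop}

\begin{proof}
Let $X_v$ be a model of $M$, and let $T'\subset T$ be the largest subtorus on which $\Psi$ is trivial. The component of $X^{T'}$ through $e$ is the flag variety of $\Psi$. Its intersection with $X_v^{T'}$ is smooth and Borel-stable, with tangent space $V_M^{T'}$, so it is a model of $M\cap\Psi$. It therefore suffices to show that the patterns themselves are not realizable. For (P1), this is Example \ref{small_codim}.

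For (P2), a model $X_v$ has dimension at least $5$. It does not contain the $T$-curve through $e$ with tangent $f_{2\gamma_2+\gamma_3}$, so $v\not\ge s_2s_3s_2$. This says that $X_v$ lies in the locus of isotropic flags $F_\bullet$ in $\bC^6$ for which $F_2$ is contained in the $B$-stable $4$-dimensional subspace. The symplectic form has rank $2$ on that subspace, so its isotropic planes form a singular irreducible quadric threefold. The locus is thus singular and irreducible of dimension $5$, and cannot contain $X_v$.

For (P3), we use the following theorem of Richmond--Slofstra \cite{rs}. In simply laced type, every smooth Schubert variety is obtained by adding, along a linear extension, the members of a \emph{staircase diagram} $\cD$. This is a partially ordered collection of connected subsets of $\Delta$, none containing another, which has in particular the following property. Write $\cD_i$ for the set of members containing the node $i$. If $i$ and $j$ are adjacent, then $\cD_i\cup\cD_j$ is a chain, in which $\cD_i$ and $\cD_j$ are each consecutive.

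By Lemma \ref{glue}, the members of $\cD$ are the maximal supports of roots of $M$. So $\cD$ would be one of the two families in (P3).

In the first family, the nodes $0,1$ give a chain of all four sets, with ends $[-2,0]$ and $[1,3]$. The nodes $-1,0$ force $[-1,2]$ to be next to the first end, and the nodes $1,2$ force it to be next to the second. This is impossible.

In the second family, the pairs of nodes $0,1$ and $1,2$ force the chain $\{d,0\}$, $[-1,1]$, $[0,2]$, $[1,3]$, up to reversal. But the nodes $-1,0$ force $[-1,1]$ to be an end of $\cD_0$, a contradiction.
\end{proof}

\subsection{Sufficiency}

\begin{prop}\label{sufficient}
An ideal containing no pattern is realizable.
\end{prop}

\begin{proof}
We induct on the rank, the case of rank $1$ being clear. If $M\subset\Phi_J\cup\Phi_K$ for a proper partition $\Delta=J\sqcup K$, then Lemma \ref{glue} applies. We may thus assume that the root system is irreducible and that $M$ contains all roots of height at most $2$. Avoiding the patterns of rank $3$ gives two rules for a subsystem with simple roots $(\gamma_1,\gamma_2,\gamma_3)$:
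\begin{itemize}
\item[(B)] in type $B_3$, if $\gamma_1+\gamma_2+\gamma_3$ and $\gamma_2+2\gamma_3$ lie in $M$, then so does $\gamma_1+2\gamma_2+2\gamma_3$;
\item[(C)] in type $C_3$, if $\gamma_1+\gamma_2$ and $\gamma_2+\gamma_3$ lie in $M$, then so does $2\gamma_2+\gamma_3$.
\end{itemize}

\emph{Type $G_2$.} Either $M=\Phi^+$, or $|M|=3$ and (L1) applies.

\emph{Types $B_n$ and $C_n$.} For $i<n$, let $K_i$ be the largest interval $[i,j]$ with $j<n$ and $e_i-e_{j+1}\in M$. We will find $k<n$ such that all roots of $M$ outside $\Phi_{[k,n]}$ have the form $e_i-e_j$, together with a model of $M\cap\Phi_{[k,n]}$ which is left $(K_{k-1}\cap[k,n])$-stable if $k>1$. Adding $K_{k-1},\ldots,K_1$ then gives a model of $M$.

In type $B_n$, take $k$ minimal with $e_k\in M$. If $e_{n-1}+e_n\notin M$, then $M$ contains no root $e_i+e_j$, and we use the inverse of the model (L1). Otherwise, apply (B) to $(e_i-e_{i+1},e_{i+1}-e_{i+2},e_{i+2})$ for $i=n-2,\ldots,k$. This gives $e_k+e_{k+1}\in M$, so $P_{[k,n]}/B$ is the required model.

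In type $C_n$, take $k$ minimal with $e_k+e_n\in M$. Then $2e_{k+1}\in M$: this root is simple if $k=n-1$, and otherwise we apply (C) to $(e_k-e_{k+1},e_{k+1}-e_n,2e_n)$. Take $m\ge k$ minimal with $e_k+e_m\in M$, and use the model (L2) on $[k,n]$. If $m>k>1$, then (C) for $(e_{k-1}-e_k,e_k-e_m,2e_m)$ shows that $e_{k-1}-e_m\notin M$. Hence $m-1\notin K_{k-1}$, as required.

\emph{Type $F_4$.} We write roots by their coefficients. Rule (C) gives $0120\in M$. By (B), we then have $M\cap\Phi_{[1,3]}=\Phi^+_{[2,3]}\cup\Phi^+_K$, where $K=[1,3]$ if $1110\in M$ and $K=[1,2]$ otherwise. If $1111\notin M$, add $K$ to the inverse of the model (L2) of $M\cap\Phi_{[2,4]}$. If $1111\in M$ and $0121\notin M$, then (L1) applies. If both lie in $M$, then (C) for $(0010,0111,1000)$ gives $1222\in M$, and (B) for $(0100,1120,0001)$ gives $2342\in M$. In this case $M=\Phi^+$.

\emph{Simply laced types.} We claim that a positive root $\beta$ whose support is not a path has height $4$ or $5$ in some subsystem $\Psi$ of type $D_4$. Write $\beta=s_\alpha\gamma=\gamma+\alpha$ with $\alpha$ simple. If the support of $\gamma$ is a path, then $\alpha$ is attached to an interior node of it. That node, the root $\alpha$, and the sums of the nodes on either side are the simple roots of the desired $\Psi$. Otherwise, by induction on height, there is such a subsystem $\Psi'$ for $\gamma$. We take $\Psi=\Psi'$ if $\alpha\in\Psi'$, and $\Psi=s_\alpha\Psi'$ if not. This proves the claim.

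By the claim and (P1), every minimal root of $\Phi^+\setminus M$ is the sum of the nodes of a path. Call a connected set $K\subset\Delta$ \emph{full} if it contains none of these paths. Then a positive root lies in $M$ exactly when its support is full.

Let $A_i=[x_i,y_i]$, for $i=1,\ldots,m$, be the maximal full subsets of the labelled path, from left to right. Put $O_i=A_i\cap A_{i+1}$, with $O_0=O_m=\emptyset$. In type $A$, we simply add $A_1,\ldots,A_m$. In types $D$ and $E$, let $I=[p,q]\ni0$ be the set of nodes $j$ on the path such that the path from $d$ to $j$ is full. The full sets containing $d$ are the connected subsets, containing $d$, of the sets $D_i=\{d\}\cup(A_i\cap I)$. Put
\begin{equation*}
a=\min\{i:y_i\ge q\},\qquad b=\max\{i:x_i\le p\}.
\end{equation*}

Suppose that $b<a$. Since $[p,0]$ and $[0,q]$ are full, we have $0\in A_i$ for $b\le i\le a$. Moreover, $O_i\subset I$ for $b\le i<a$. So every node occupies consecutive terms of the sequence of full sets
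\begin{equation*}
A_1,\ldots,A_b,D_b,\ldots,D_a,A_a,\ldots,A_m.
\end{equation*}
Every full set lies in one of its terms, so adding them gives a model of $M$.

Suppose that $a\le b$. Then $I\subset A_i$ for $a\le i\le b$, and $D=\{d\}\cup I$ is full. If $O_i\subset I$ for some $i\in[a-1,b]$, insert $D$ after the first $i$ terms of $A_1,\ldots,A_m$, and add the sets in order. Assume that there is no such $i$. Since $O_{a-1}\not\subset I$, we have $a\ge2$, and $y_{a-1}<q$ forces $x_1<x_a<p\le0$. Hence the type is $E$, and $a=2$, $x_2=-1$, $p=0$, $b\in\{2,3\}$. Since $O_2\not\subset I$, we also have $m\ge3$ and $y_1<q<y_2$.

For consecutive intervals $I_0,\ldots,I_3$ beginning at $0$, the nodes $-2,-1,d$ and the sums over the four intervals are the simple roots of a subsystem of type $E_7$. Indeed, they have the Cartan matrix of $E_7$ and span a primitive sublattice of the root lattice. There are two cases.
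\begin{itemize}
\item Let $b=2$, so that $x_3\ge1$. If $x_3\le y_1+1$, then the intervals
\begin{equation*}
[0,y_1],\quad[y_1+1,q],\quad[q+1,y_2],\quad\{y_2+1\}
\end{equation*}
give the first pattern in (P3). Hence $x_3\ge y_1+2$, and $O_2$ neither meets nor is adjacent to $A_1$. We may therefore add $D,A_2,A_1,A_3,\ldots,A_m$.
\item Let $b=3$, so that $x_3=0$. Since $O_3\not\subset I$, we have $m\ge4$. If $x_4\le q+1$, then the intervals
\begin{equation*}
[0,q],\quad[q+1,y_2],\quad[y_2+1,y_3],\quad\{y_3+1\}
\end{equation*}
give the second pattern in (P3). Hence $x_4\ge q+2$, and $O_3$ neither meets nor is adjacent to $D$. We may therefore add $A_1,A_2,A_3,D,A_4,\ldots,A_m$.
\end{itemize}
In both cases we obtain a model of $M$.
\end{proof}

\section{Non-equivariant degenerations}\label{sec:noneq}

Theorem \ref{main} does not remain true without equivariance. For example, the Hessenberg divisor of Example \ref{small_codim} becomes a Schubert divisor when $s$ is moved to a highest root vector. Nevertheless, dropping equivariance does not produce degenerations for all $M$. The first case below is a numerical form of the failure of surjectivity found in type $G_2$ by Ghosh--Saha \cite{gs}.

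\begin{prop}\label{nonequivariant}
Suppose that $G$ has type $G_2$ and $|M|=4$, or that $G$ has type $C_n$ with $n\ge3$ and $\Phi^+\setminus M=\{2e_1,e_1+e_2,2e_2\}$. Then $\Hess(M)$ has no embedded degeneration to a reduced union of Richardson varieties.
\end{prop}

\begin{proof}
In type $G_2$, the omitted roots are $\omega_2$ and $3\omega_1-\omega_2$. Let $\chi(a,b)$ be the Euler characteristic on $X$ of the line bundle of weight $a\omega_1+b\omega_2$, and let $L$ be the ample line bundle of weight $\omega_1+\omega_2$. The Koszul complex and the Weyl dimension formula give
\begin{equation*}
\chi(\Hess(M),L)=\chi(1,1)-\chi(1,0)-\chi(-2,2)+\chi(-2,1)=64-7+14-1=70.
\end{equation*}
By (F1), a reduced union $Y$ of Richardson varieties has $\chi(Y,L)\le h^0(X,L)=64$.

In type $C_n$, let $\cU$ be the tautological bundle on $\IG=\IG(2,2n)$, and put $h=c_1(\cU^*)$. Then $\Hess(M)$ is the preimage of the zero locus $Y\subset\IG$ of a regular section of $\mathrm{Sym}^2\cU^*$. Its class is $4\sigma$, where $\sigma=h\,c_2(\cU^*)$. Let $E_+$ and $E_-$ be the Schubert varieties of planes contained in the $B$-stable and the $B^-$-stable hyperplane, respectively. Each is the zero locus of a section of $\cU^*$. By Chevalley's formula, $\sigma$ is a Schubert class, and the product of $h$ with the other Schubert class of codimension $2$ is not a multiple of $\sigma$.

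Suppose that a degeneration exists. The limit is pure-dimensional, and by Schubert positivity each component has class a multiple of $\sigma$. Such a class pushes forward to zero on $G/P_{\{i\}}$ for $i\ne2$, so each component is a union of fibers of $X\to\IG$. It is thus the preimage of a Richardson variety of $\IG$.

Exactly four Richardson varieties of $\IG$ have class a multiple of $\sigma$, and each has class $\sigma$. They are the unique Schubert divisor in $E_\pm$, and the intersection of $E_\pm$ with the Schubert divisor of $\IG$ for the opposite Borel subgroup. All four must occur. The limit is therefore the preimage of $Y_+\cup Y_-$, where $Y_\pm\subset E_\pm$ is a union of two hyperplane sections, that is, the zero locus of a regular section of $\cU^*\oplus\cO(2)$. The opposite Schubert divisor contains $E_\mp$, so
\begin{equation*}
Y_+\cap Y_-=E_+\cap E_-\cong\IG(2,2n-2),
\end{equation*}
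which has codimension $4$.

The structure sheaf of the zero locus of a regular section of a rank $3$ bundle has Chern character $c_3(1-c_1/2+\cdots)$. Both $\mathrm{Sym}^2\cU^*$ and $\cU^*\oplus\cO(2)$ have $c_1=3h$. Hence
\begin{equation*}
\ch(\cO_Y)-\ch(\cO_{Y_+\cup Y_-})=[E_+\cap E_-]+(\text{terms of codimension at least }5)\ne0.
\end{equation*}
This remains non-zero after pullback to $X$, contradicting flatness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at} D. Anderson and J. Tymoczko, \emph{Schubert polynomials and classes of Hessenberg varieties}, J. Algebra \textbf{323} (2010).

\bibitem{brion} M. Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005.

\bibitem{bk} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

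\bibitem{bhl} P. Brosnan, J. Hong, and D. Lee, \emph{Geometry of regular semisimple Lusztig varieties}, arXiv:2504.15868.

\bibitem{dps} F. De Mari, C. Procesi, and M. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992).

\bibitem{gs} A. Ghosh and P. Saha, \emph{Line bundles on regular semisimple Hessenberg varieties}, arXiv:2611.32752.

\bibitem{hhmp} M. Harada, T. Horiguchi, M. Masuda, and S. Park, \emph{The volume polynomial of regular semisimple Hessenberg varieties and the Gelfand-Zetlin polytope}, arXiv:1812.10112.

\bibitem{kim} D. Kim, \emph{Homology class of a Deligne--Lusztig variety and its analogs}, Int. Math. Res. Not. (2020).

\bibitem{kss} A. Knutson, M. Sanchez, and M. Sherman-Bennett, \emph{Permutahedra, Lusztig varieties, degenerations, and subdivisions}, arXiv:2607.02701.

\bibitem{kumar} S. Kumar, \emph{The nil Hecke ring and singularity of Schubert varieties}, Invent. Math. \textbf{123} (1996).

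\bibitem{lian} C. Lian, \emph{The HHMP decomposition of the permutohedron and degenerations of torus orbits in flag varieties}, arXiv:2309.01747.

\bibitem{nagata} M. Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem{rs} E. Richmond and W. Slofstra, \emph{Staircase diagrams and enumeration of smooth Schubert varieties}, J. Combin. Theory Ser. A \textbf{150} (2017), arXiv:1510.06060.

\bibitem{tangent} \emph{Tangent spaces of smooth Schubert varieties}, preprint, arXiv:2612.16949.

\end{thebibliography}

\end{document}
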